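# A short proof of the discrete Bethe–Sommerfeld theorem for the triangular, hexagonal and extended Harper lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fillman and Han determined at which energies, and for which periods, a small periodic potential can open a spectral gap on the triangular, hexagonal and extended Harper lattices. We deduce all three theorems from one lemma of elementary calculus. A gap at arbitrarily small coupling forces a sum of translates of a one-dimensional integrated density of states to be constant. The singularities of these translates can cancel only at an exceptional energy, and only for the stated periods. We also give short proofs of sharpness that require no determinant expansions.

## 1. Results and previous work

Let $S_1,S_2$ be the coordinate shifts on $\ell^2(\mathbb Z^2)$, and put $T=1+S_1+S_2$. The adjacency operators of the three lattices are

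$$
\Delta_{\rm tri}=T^*T-3,\qquad 
\Delta_{\rm EHM}=(1+S_1+S_1^*)(1+S_2+S_2^*)-1,\qquad
\Delta_{\rm hex}=\begin{pmatrix}0&T^*\\ T&0\end{pmatrix}.
$$

The extended Harper (EHM) lattice is the square lattice with next-nearest-neighbour edges added. The operator $\Delta_{\rm hex}$ acts on $\ell^2(\mathbb Z^2)\oplus\ell^2(\mathbb Z^2)$.

A real potential $Q$ is *$(p,q)$-periodic* if it is invariant under translation by $(p,0)$ and $(0,q)$. We write $\|Q\|$ for its supremum norm. A *gap* is a bounded component of the complement of the spectrum in $\mathbb R$. The set $X$ of *exceptional energies* is defined as follows.

| Lattice | $d$ | $X$ if $d$ divides both $p$ and $q$ | $X$ otherwise |
|---|---|---|---|
| triangular | 2 | $\{-2\}$ | $\emptyset$ |
| EHM | 3 | $\{-1\}$ | $\emptyset$ |
| hexagonal | 2 | $\{-1,0,1\}$ | $\{0\}$ |

**Theorem 1** (Fillman–Han [FH, Theorems 1.1, 1.3, 1.5]). *For each of the three lattices and all $p,q\ge1$ there is $c>0$ with the following property. If $Q$ is $(p,q)$-periodic and $\|Q\|\le c$, then $\sigma(\Delta+Q)$ consists of at most $|X|+1$ intervals. Each gap lies in $[E-\|Q\|,E+\|Q\|]$ for some $E\in X$, and distinct gaps correspond to distinct $E$.*

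**Theorem 2** (sharpness; [FH, Theorems 1.2, 1.4, 1.6]). *On each lattice there is a $(d,d)$-periodic $Q$ such that $\sigma(\Delta+\lambda Q)$ has exactly $|X|+1$ components for all small $\lambda>0$. On the hexagonal lattice there is also a $(1,1)$-periodic $Q$ giving exactly two components for all $\lambda>0$.*

### Previous proofs

For the square lattice, the analogue of Theorem 1 is due to Krüger [K] for coprime periods in dimension two, to Embree and Fillman [EF] for all periods in dimension two, and to Han and Jitomirskaya [HJ] in all dimensions.

To my knowledge, [FH] is the only previous proof for the three lattices above. It uses the perturb-and-count method of [HJ], which follows the splitting of a multiple Floquet eigenvalue, up to second order, in specially chosen directions. It gives four arguments, for ordinary and exceptional energies on the triangular and EHM lattices. These rest on four lemmas about trigonometric systems and on the irrationality of $\arccos(-1/3)/2\pi$. Sharpness is proved there by expanding and estimating Floquet determinants of sizes 4, 8 and 9.

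Filonov and Kachkovskiy [FK] later gave a different proof for $\mathbb Z^n$ with nearest-neighbour edges, valid for general period lattices. They show that the regular part of the Fermi surface is connected, exclude translational symmetries, and use analyticity to find a simple eigenvalue. The exceptional energy in dimension two is handled by a parity argument. They do not treat the present lattices, whose Fermi curves can be disconnected.

### What is new

We average the eigenvalue count over one quasimomentum. This removes the multiple eigenvalues from the problem and leaves a question about one explicit function of one variable. Lemma 4 settles that question at every energy. It needs no degenerate perturbation theory, no classification of critical points, and no connectedness or irreducibility of Fermi curves.

Theorem 2 is proved by the min–max principle, with simpler potentials than those of [FH]. We do not rederive the supplementary gap-length estimates in [FH].

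Since averaging eliminates one period, the method also gives a strengthening of Theorem 1.

**Theorem 3.** *On the triangular and EHM lattices, if $d\nmid q$, then the constant $c$ in Theorem 1 can be chosen independently of $p$.*

Some ingredients are borrowed. Excluding gaps by showing that the counting function is not constant is classical; Dahlberg and Trubowitz [DT] did this in the continuum through its Fourier coefficients. Tangency points as in property (C) below also appear in [HJ, FH]. The passage from the triangular to the hexagonal lattice follows [HKR, FH].

## 2. Floquet theory

Besides the min–max principle, we use only the following standard facts; see, for example, [KS].

For $\theta=(x,y)\in\mathbb R^2$, let $H(\theta)$ be the restriction of $\Delta+Q$ to the functions satisfying

$$\psi(m+p,n)=e^{ipx}\psi(m,n),\qquad \psi(m,n+q)=e^{iqy}\psi(m,n),$$

with the inner product taken over one period cell. This is a Hermitian matrix of size $pq$, or $2pq$ for the hexagonal lattice. Its eigenvalues $\mu_1(\theta)\le\mu_2(\theta)\le\cdots$ are continuous and periodic in $\theta$. The range $[\alpha_k,\beta_k]$ of $\mu_k$ is the $k$th *band*, and $\sigma(\Delta+Q)$ is the union of the bands.

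Thus the gaps are exactly the nonempty intervals $(\beta_k,\alpha_{k+1})$. By min–max, $\mu_k(\theta)$, $\alpha_k$ and $\beta_k$ are 1-Lipschitz functions of $Q$.

For $Q=0$ on the triangular or EHM lattice, plane waves form an eigenbasis of $H(\theta)$. The eigenvalues are

$$
f\Big(x+\frac{2\pi l}{p},\ y+\frac{2\pi j}{q}\Big),\qquad 0\le l<p,\quad 0\le j<q, \tag{1}
$$

where $f$ is the symbol of $\Delta$:

$$
\begin{aligned}
f_{\rm tri}(x,y)&=|1+e^{ix}+e^{iy}|^2-3=-2+4\cos\tfrac y2\,\big(\cos\tfrac y2+\cos(x-\tfrac y2)\big),\\
f_{\rm EHM}(x,y)&=-1+(1+2\cos y)(1+2\cos x).
\end{aligned} \tag{2}
$$

Both symbols are symmetric in $x$ and $y$. Their ranges are $[-3,6]$ and $[-4,8]$.

## 3. Proof of Theorem 1

Let $f$ be $f_{\rm tri}$ or $f_{\rm EHM}$, and put $E_*=-2$ or $E_*=-1$ respectively. Call the function $x\mapsto f(x,y)$ the *row* at $y$. We read three properties from (2).

**(A)** Each row has the form $a(y)+b(y)\cos(x-\varphi(y))$, with $a$ and $b$ smooth on $\mathbb R$.

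**(B)** Each row takes the value $E_*$. It does so at $x=\pi$, respectively $x=2\pi/3$.

**(C)** For each $E$ interior to the range of $f$, there is a point where $f=E$, $\partial_xf=0$ and $\partial_yf\ne0$.

For (C), consider

$$f_{\rm tri}(t,2t)=(1+2\cos t)^2-3\quad(0<t<\tfrac{2\pi}3),\qquad f_{\rm EHM}(0,t)=2+6\cos t\quad (0<t<\pi).$$

Each function of $t$ runs through the interior of the range with nonzero derivative, and $\partial_xf=0$ along both segments.

Fix $E$ and define

$$\rho(y)=\frac1{2\pi}\big|\{x\in[0,2\pi):f(x,y)<E\}\big|,\qquad 
\Phi(y)=\sum_{j=0}^{q-1}\rho\Big(y+\frac{2\pi j}q\Big).$$

By (A),

$$
\rho(y)=\frac1\pi\arccos\frac{a(y)-E}{|b(y)|}\qquad\text{whenever } |a(y)-E|<|b(y)|. \tag{3}
$$

Call $y$ *good* if none of the rows at $y+2\pi j/q$ is identically equal to $E$. If $E\neq E_*$, every $y$ is good, by (B). If $E=E_*$, all but finitely many $y$ modulo $2\pi$ are good, by (2).

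**Lemma 4.** *Let $E$ be interior to the range of $f$. If $\Phi$ is constant on the set of good $y$, then $E=E_*$ and $d\mid q$.*

*Proof.* Suppose $E\ne E_*$, so that $\Phi$ is constant everywhere. Changing the signs of $f$, $E$ and $E_*$ preserves (A)–(C) and replaces $\Phi$ by $q-\Phi$. We may therefore assume $E<E_*$. By (B), the maximum of every row then exceeds $E$.

Fix $y$. If the minimum of the row at $y$ is below $E$, then $\rho$ is smooth near $y$, by (3). Otherwise $\rho(y)=0$. Since $\rho\geq 0$, in both cases

$$\rho(y+t)\ge\rho(y)-O(|t|)\qquad(t\to0).$$

Apply this to the terms $j=1,\dots,q-1$ of the constant sum $\Phi$. The term $j=0$ must then satisfy, for each fixed $y$,

$$
\rho(y+t)\le\rho(y)+O(|t|). \tag{4}
$$

Now let $(x_0,y_0)$ be as in (C). Then $E$ is a critical value of the row at $y_0$. It is not the maximum, so by (A) it is the minimum, and $\rho(y_0)=0$. Taylor's formula gives

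$$f(x_0+s,y_0+t)=E+vt+O(s^2+t^2),\qquad v\ne0.$$

Hence there is $\delta>0$ such that $f(x_0+s,y_0+t)<E$ whenever $t$ is small, $vt<0$ and $|s|\le\delta\sqrt{|t|}$. For such $t$ we get $\rho(y_0+t)\ge\delta\sqrt{|t|}/\pi$, contradicting (4). Thus $E=E_*$.

At $E=E_*$, formulas (2) and (3) give

$$
\rho_{\rm tri}(y)=\frac{|y|}{2\pi}\quad(|y|<\pi),\qquad
\rho_{\rm EHM}(y)=\begin{cases}1/3,&|y|<2\pi/3,\\ 2/3,&2\pi/3<|y|\le\pi.\end{cases}
$$

The first function has a corner at $0$, and its only other singular point modulo $2\pi$ is $\pi$. The second has a jump at $2\pi/3$, and its only other singular point is $4\pi/3$. In both cases the second point is the first plus $2\pi/d$.

Since $\Phi$ is constant outside a discrete set, the corner or jump of the term $j=0$ at the first point must be cancelled by a singularity of another term. This requires $2\pi j/q=2\pi/d$ for some $j$, that is, $d\mid q$. ∎

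*Proof of Theorem 1.* First take $Q=0$ on the triangular or EHM lattice. Suppose that $\beta_k\le E\le\alpha_{k+1}$ for some $1\le k<pq$. Whenever none of the numbers (1) equals $E$, exactly $k$ of them are below $E$. For good $y$, this is the case for all but finitely many $x\in[0,2\pi)$, by (A). Averaging the count over $x$ gives

$$
p\,\Phi(y)=k\qquad\text{for all good } y. \tag{5}
$$

In particular $0<\Phi(y)<q$, so $E$ is interior to the range of $f$. Lemma 4 gives $E=E_*$ and $d\mid q$. Exchanging $x$ and $y$ gives $d\mid p$. Moreover, (5) determines $k$.

Thus every pair of consecutive free bands *overlaps* ($\beta_k>\alpha_{k+1}$), with at most one exception. An exceptional pair *touches* at $E_*$ ($\beta_k=\alpha_{k+1}=E_*$), and can occur only if $d$ divides both $p$ and $q$.

On the hexagonal lattice, $T$ multiplies each plane wave by a number of modulus $\sqrt{3+f_{\rm tri}}$. So the free Floquet eigenvalues are $\pm\sqrt{3+\mu_k^{\rm tri}(\theta)}$, for $1\le k\le pq$. The two middle bands touch at $0$. Every other consecutive pair overlaps, unless it comes from the exceptional triangular pair. That pair yields one pair touching at $1$ and one touching at $-1$.

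On all three lattices, therefore, consecutive free bands overlap, except for at most one pair touching at each $E\in X$. Choose $c>0$ so that $2c$ is smaller than each of the finitely many positive overlaps $\beta_k-\alpha_{k+1}$.

A potential with $\|Q\|\le c$ moves each band edge by at most $\|Q\|$. Overlapping pairs still overlap. A pair touching at $E$ produces at most one gap, which lies in $[E-\|Q\|,E+\|Q\|]$. ∎

## 4. Proof of Theorem 2

By Theorem 1, it suffices to produce at least the stated number of gaps.

### The triangular lattice

Let
$$W(m,n)=\tfrac12\big((-1)^m+(-1)^n\big).$$
Its values on the four cosets of $(2\mathbb Z)^2$ are $1,0,0,-1$. We claim that, for every real $t\ne0$, the Floquet eigenvalues of $\Delta_{\rm tri}+tW$ with $p=q=2$ satisfy

$$
\mu_1(\theta)<-2\le\mu_2(\theta)\qquad\text{for all }\theta. \tag{6}
$$

The potential $tW$ is negative on only one coset. After a translation we may assume this is $(2\mathbb Z)^2$. Deleting it leaves the kagome lattice, in which each edge belongs to one triangle and each vertex to two. So Floquet functions $\psi$ vanishing on $(2\mathbb Z)^2$ satisfy the standard line-graph identity

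$$
\langle\psi,(\Delta_{\rm tri}+2)\psi\rangle
=|\psi(1,1)+\psi(0,1)+\psi(1,0)|^2+|\psi(1,1)+\psi(2,1)+\psi(1,2)|^2\ge0 .
$$

These functions form a three-dimensional space on which $tW\ge0$. Min–max gives $\mu_2\ge-2$.

For the other inequality, write (2) as $f_{\rm tri}+2=8\cos\frac x2\cos\frac y2\cos\frac{x-y}2$. Then

$$\prod_{l,j\in\{0,1\}}\big(f_{\rm tri}(x+\pi l,y+\pi j)+2\big)=-64\sin^2x\,\sin^2y\,\sin^2(x-y)\le0 .$$

So one of the four plane waves has free eigenvalue at most $-2$. It has constant modulus and $W$ has mean zero, so adding $tW$ does not change its Rayleigh quotient. It is no longer an eigenvector, because $tW$ is not constant. Hence $\mu_1<-2$, which proves (6).

Put $g(t)=\max_\theta\mu_1(\theta)$. This is a continuous function of $t$, and for $t\ne0$,

$$
g(t)<-2,\qquad (g(t),-2)\cap\sigma(\Delta_{\rm tri}+tW)=\emptyset. \tag{7}
$$

This interval lies between the first two bands, so $Q=W$ opens a gap.

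### The hexagonal lattice

For the well-known $(1,1)$-periodic potential $Q=1\oplus(-1)$, the two Floquet eigenvalues are $\pm\sqrt{\lambda^2+3+f_{\rm tri}}$. The spectrum consists of exactly two intervals for every $\lambda>0$.

For periods $(2,2)$, take $Q=(2+W)\oplus(-2)$. Then

$$\Delta_{\rm hex}+\lambda Q-E=\begin{pmatrix}\lambda(2+W)-E&T^*\\T&-(E+2\lambda)\end{pmatrix}.$$

For $E\ne-2\lambda$, this operator is invertible if and only if the Schur complement of its lower right block is invertible. Multiplied by $E+2\lambda$, that complement equals

$$
\Delta_{\rm tri}+\lambda(E+2\lambda)W-(E^2-4\lambda^2-3). \tag{8}
$$

At $E=0$, the operator (8) is $T^*T+2\lambda^2(2+W)\ge2\lambda^2$, so it is invertible.

Now let $E$ approach either of $\pm\sqrt{1+4\lambda^2}$ from the side nearer to $0$. The coupling $\lambda(E+2\lambda)$ has a nonzero limit, while $E^2-4\lambda^2-3$ increases to $-2$. By (7) and the continuity of $g$, the operator (8) is eventually invertible.

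Thus the resolvent set contains $0$ and points arbitrarily close to each of $\pm\sqrt{1+4\lambda^2}$. The spectrum is within Hausdorff distance $3\lambda$ of $\sigma(\Delta_{\rm hex})=[-3,3]$. For small $\lambda$ it therefore has at least four components.

### The EHM lattice

Use the period cell $\{-1,0,1\}^2$, and on this cell put

$$Q(m,n)=3m+n.$$

The Floquet matrix of $\Delta_{\rm EHM}+1$ is $B(3x)\otimes B(3y)$, where

$$B(t)=\begin{pmatrix}1&1&e^{-it}\\1&1&1\\e^{it}&1&1\end{pmatrix},$$

with rows and columns indexed by $-1,0,1$. The blocks of $B$ on $\{0,1\}$ and on $\{-1,0\}$ consist entirely of ones.

Let $U$ be the five-dimensional space of functions $\psi$ on the cell such that

$$\psi(-1,n)=0\ \text{ for all } n,\qquad \psi(0,-1)+\psi(1,-1)=0 .$$

Let $\Sigma\psi$ denote the sum of the values of $\psi$, and put $u(n)=\psi(0,n)+\psi(1,n)$. For $\psi\in U$ we have $u(-1)=0$, and so

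$$
\begin{aligned}
\langle\psi,(\Delta_{\rm EHM}+1)\psi\rangle&=\langle u,B(3y)u\rangle=|\Sigma\psi|^2,\\
\langle\psi,Q\psi\rangle&=|\psi(1,-1)|^2+|\psi(0,1)|^2+3|\psi(1,0)|^2+4|\psi(1,1)|^2 .
\end{aligned}
$$

Both forms are nonnegative, and they vanish together only when $\psi=0$. Hence $\Delta_{\rm EHM}+1+\lambda Q$ is positive definite on $U$ for every $\lambda>0$.

Next replace $\psi\in U$ by its reflection $\psi(-m,-n)$. The first form is still $|\Sigma\psi|^2$, by the same computation with the other block of $B$. The second form changes sign, because $Q$ is odd. So $\Delta_{\rm EHM}+1+\lambda Q$ is negative definite on the reflection of the four-dimensional space $\{\psi\in U:\Sigma\psi=0\}$.

By min–max, $\mu_4(\theta)<-1<\mu_5(\theta)$ for all $\theta$. Thus $-1$ lies in a gap for every $\lambda>0$. ∎

## 5. Proof of Theorem 3

Write $\Phi(y,E)$ to show the dependence on $E$. This function does not depend on $p$.

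Suppose the theorem fails. Then there are $(p_\nu,q)$-periodic potentials $Q_\nu$ with $\varepsilon_\nu=\|Q_\nu\|\to0$, and energies $E_\nu$ lying in gaps of $\Delta+Q_\nu$. Let $k_\nu$ be the number of bands below $E_\nu$, so that $0<k_\nu<p_\nu q$. After passing to a subsequence, $E_\nu$ converges to some $E$ in the range of $f$.

Compare the perturbed eigenvalues with the free ones (1), and average over $x$. This gives, for all $y$,

$$
\Phi(y,E_\nu-\varepsilon_\nu)\le \frac{k_\nu}{p_\nu}\le\Phi(y,E_\nu+\varepsilon_\nu). \tag{9}
$$

If $y$ is good for $E$, then $\Phi(y,\cdot)$ is continuous at $E$. Hence $\Phi(y,E)=\lim k_\nu/p_\nu$ for all good $y$. Since $d\nmid q$, Lemma 4 shows that $E$ is an endpoint of the range of $f$.

By (2), $f$ attains its extreme values at only finitely many points modulo $2\pi$. Choose $y$ so that the $q$ rows at $y+2\pi j/q$ avoid these points. Then $\Phi(y,\cdot)$ is identically $0$ or identically $q$ near $E$. For large $\nu$ this contradicts (9), because $0<k_\nu/p_\nu<q$. ∎
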